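\documentstyle[preprint,prb,aps]{revtex}

\begin{document}

\title{Removing the Probe Perturbation from Near-Field Images of
       Microwave Electric Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A coaxial probe scanned above an operating microwave device alters the field
that it measures.  We show that this perturbation can be removed to all
orders, without a model of the device, by adding images taken at several
heights with weights fixed in advance.  The heights may lie in an arbitrarily
thin layer near the sample.  In the quasistatic regime, the result converges
to the field that exists without the probe, even for an infinite cable above
an infinite ground plane.  For a finite probe and device, $N$ images give all
three field components with an error exponentially small in $N$, and we prove
that no method can guarantee faster than exponential convergence.  A slower
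version holds for the full Maxwell equations.  In an exactly solvable example,
three images reduce the error from 30\% to 0.7\%.
\end{abstract}

\narrowtext

An image of the field above a working microwave circuit is most useful when it
shows the field that the designer calculated, which is the field with no probe
present.  Dutta {\it et al.}\cite{dutta} imaged individual components with an
open-ended coaxial probe and converted its output into the field at the probe
face.  Their calculation of the unperturbed field had to be multiplied by 25
to 65 to match the data, and they left the correction as an open problem.
Approaches to it include probe compensation,\cite{kerns,shi,weng} tracking a
resonance of the device,\cite{thanawalla} fitting a capacitance model to scans
at several distances,\cite{poik} probe arrays,\cite{schindler} and cloaked
probes, which reduce the disturbance by up to an order of
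magnitude.\cite{arango}  Compensation, the standard method, divides out the
response of the probe but neglects the field that the probe sends back to the
device.  On antenna ranges, these multiple reflections are recognized by their
oscillation with distance and filtered out.\cite{newell,gentle}  This needs
travel comparable to a wavelength, and it fails in the quasistatic near field,
where the reflections do not oscillate.  In this Letter, we show that a single
ordinary probe can remove all of the multiple reflections, using only images
taken close to the sample.  We give explicit weights and error bounds, and
determine what form the best possible bound can take.  We know of no earlier
correction with a guarantee of this kind.

We consider the microscope of Ref.\ \onlinecite{dutta}, with the diode
replaced by a phase-sensitive detector.  The device lies below the plane
$z=0$.  The probe and its cable move rigidly and lie above the plane $z=h$.
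These reference planes stand slightly clear of the two bodies, so that all
charges, real or equivalent, are at least a distance $g>0$ behind them.  The
complex output $s({\bf x},h)$ is recorded as a function of lateral position
${\bf x}$ at $N$ heights $h_n$ in a fixed interval $0<h_a\le h\le h_b$.  Both
bodies are linear.  Until stated otherwise, the field between them is
quasistatic.  We set $4\pi\epsilon_0=1$, measure lengths in a fixed unit, and
write $C$ and $c$ for positive constants that may change from line to line.

The output can be found from a scattering description of the gap.\cite{kerns}
We write the potential there as
\[
 \phi=\int d^2k\;k^{-1/2}\left[a({\bf k})e^{-kz}+b({\bf k})e^{kz}\right]
      e^{i{\bf k}\cdot{\bf r}_\perp},
\]
so that the squared $L^2$ norms $\|a\|^2$ and $\|b\|^2$ measure field energy.
The device obeys $a=a_0+R_db$, where $a_0$ describes the unperturbed potential
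$\phi_0$ and $R_d$ is an unknown reflection operator.  Let
$U=e^{i{\bf k}\cdot{\bf x}-kh}$ and $V=e^{-i{\bf k}\cdot{\bf x}-kh}$.  The
probe receives $Ua$, returns $b=VR_pUa$, and delivers
$s=p\cdot Ua\equiv\int p\,Ua\,d^2k$.  Therefore
\begin{equation}
   s=p\cdot U\,(1-R_dVR_pU)^{-1}a_0=s_0+s_1,\qquad s_0=p\cdot Ua_0 .
\label{model}
\end{equation}
With $\hat s({\bf q},h)=\int s\,e^{-i{\bf q}\cdot{\bf x}}d^2x$, the direct
term is $\hat s_0=S({\bf q})e^{-qh}$, where
$S=P\hat\phi_0|_{z=0}$ and $P=q^{1/2}p$ is the usual response function of the
probe.  Once $S$ is known, all three components follow from
\begin{equation}
   \hat{\bf E}_0({\bf q},z)=(-i{\bf q},\,q)\,
   \frac{S({\bf q})}{P({\bf q})}\,e^{-qz}.
\label{field}
\end{equation}
Conventional compensation sets $s_1=0$.  Our task is to find $S$ when $s_1$ is
not small and neither $R_d$ nor $R_p$ is known.

We make three assumptions:
(i) the round-trip gain $\rho=\|R_d\|\,\|R_p\|$ is less than 1, although it
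may be arbitrarily close to 1;
(ii) $|a_0|$ and $|p|$ are at most $Ck^{-1/2}e^{-kg}$; and
(iii) $\|R_pa\|\le C\int k^{-1}|a|\,d^2k$.
The second holds whenever the fields of the device and of the driven probe
each come from a finite total absolute charge.  The other two hold for a
grounded coaxial probe of any length above any arrangement of ordinary
dielectrics and of floating or fixed-potential conductors.\cite{check}

The main idea is that, at each lateral wave vector, the direct term decays
with height more slowly than the reflections.  A term with one round trip
contains three waves with ${\bf k}_1-{\bf k}_2+{\bf k}_3={\bf q}$ and decays
as $e^{-(k_1+k_2+k_3)h}$.  By the triangle inequality the rate exceeds $q$,
except for collinear vectors, which form a set of measure zero.  Thus
$e^{qh}\hat s$ should tend to $S$ as $h\to\infty$.  (One isolates a single
particle from the multiparticle continuum in a similar way.\cite{lehmann})
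The limit cannot be measured directly, because the signal disappears
exponentially.  We will reach it by analytic continuation in $h$.

To make this precise, let $\chi({\bf q})$ be any smooth window supported in an
annulus that excludes ${\bf q}=0$.  Let $\Phi({\bf x},h)$ and
$\Phi_0({\bf x})$ be the images whose transforms are $\chi e^{qh}\hat s$ and
$\chi S$.  We claim that $\Phi$ is analytic for ${\rm Re}\,h>0$, with
\begin{equation}
   |\Phi({\bf x},h)-\Phi_0({\bf x})|\le
   C\,(1+|{\rm Im}\,h|)^2\,
   \frac{\ln(2+{\rm Re}\,h)}{(1+{\rm Re}\,h)^{1/4}} .
\label{limit}
\end{equation}
For complex positions with $|{\rm Im}\,{\bf x}|\le h'\equiv{\rm Re}\,h$, we
have $|U|,|V|\le1$.  By (i), $s_1$ is analytic inside this region, is
continuous up to its boundary, and obeys
\[
   |s_1|\le\frac{\|R_d\|}{1-\rho}\,\|Up\|\,\|R_pUa_0\| .
\]
Now shift ${\bf x}$ to ${\bf x}+ih'{\bf n}$, where ${\bf n}$ is a horizontal
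unit vector.  The mean of $|U|$ over the direction of ${\bf k}$ becomes
$m(kh')$, where $m(t)=e^{-t}I_0(t)\le\min(1,t^{-1/2})$ and $I_0$ is the
modified Bessel function.  Assumptions (ii) and (iii) give
\begin{eqnarray*}
   \|Up\|^2&\le&C\int_0^\infty e^{-2kg}\,m(2kh')\,dk\le C(1+h')^{-1/2},\\
   \|R_pUa_0\|&\le&C\int_0^\infty k^{-1/2}e^{-kg}\,m(kh')\,dk
   \le C(1+h')^{-1/2}\ln(2+h').
\end{eqnarray*}
The average of the shifted $s_1$ over ${\bf n}$ is therefore at most
$C(1+h')^{-3/4}\ln(2+h')$.  Its transform is $I_0(qh')\hat s_1$, so we obtain
$\Phi-\Phi_0$ from it by applying the filter
$\chi e^{iq\,{\rm Im}\,h}/m(qh')$.  By the large-argument expansion of $I_0$,
this filter and its first two ${\bf q}$ derivatives are at most
$C(1+h')^{1/2}(1+|{\rm Im}\,h|)^2$.  The Cauchy--Schwarz and Parseval relations
give the same bound for the integral of the modulus of its kernel.  This proves
Eq.\ (\ref{limit}).

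To perform the continuation, we use a standard interpolation
formula.\cite{osipenko}  If $F$ is bounded and analytic for $|u|<1$, and
$u_1,\dots,u_N$ are distinct nonzero points of this disk, then
\begin{equation}
   \Big|F(0)-\sum_nw_nF(u_n)\Big|\le\sup|F|\prod_n|u_n|,\qquad
   w_n=(1-|u_n|^2)\prod_{m\ne n}\frac{u_m(1-u_m^*u_n)}{u_m-u_n}.
\label{interp}
\end{equation}
This follows by integrating $F(u)B(0)/[uB(u)]$ around the disk, where
$B=\prod_n(u-u_n)/(1-u_n^*u)$ has unit modulus on the boundary.  Taking $F=1$
gives $\sum w_n=1-\prod|u_n|^2$.  If $|u_m-u_n|\ge\Delta|m-n|/(N-1)$ for all
$m$ and $n$, the binomial theorem and $n!\ge(n/e)^n$ give
\begin{equation}
   \sum_n|w_n|\le(4e/\Delta)^{N-1}.
\label{size}
\end{equation}

We first apply Eq.\ (\ref{interp}) to $F=\Phi\,(1+Y)^2/(1+h)^2$, with
$u=(Y-h)/(Y+h)$ and $Y=Nh_a/(2\ln N)$.  For large $N$ we have
$\sup|F|\le CY^2$ and $\prod|u_n|\le e^{-2Nh_a/Y}=N^{-4}$.  Combining this
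with Eq.\ (\ref{limit}) at $h=Y$, we find
\begin{equation}
   \Big|\Phi_0({\bf x})-\sum_nw_n\Big(\frac{1+Y}{1+h_n}\Big)^2
   \Phi({\bf x},h_n)\Big|\le C\,N^{-1/4}(\ln N)^{5/4}.
\label{general}
\end{equation}
The weights depend only on the heights, and the bound does not involve the
size of the device.  Since the annulus is arbitrary, scans in any layer
determine $S$.  For a probe of bounded cross section, $P$ is analytic for
${\bf q}\ne0$ and its zeros have measure zero.  The scans therefore determine
the entire unperturbed field.

The convergence becomes exponential when the probe and device are finite.  We
enclose each body in a surface and represent its outgoing field by a charge
layer on that surface.  Its response is then a kernel that converts incident
potential into charge.  Let $\tau_d$ and $\tau_p$ be the integrals of the
moduli of the two kernels, and let $\tau=(\tau_d\tau_p)^{1/2}$, which is a
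length.  Let $A$ be the product of the total absolute charges of the layers
representing $a_0$ and $p$.  With ${\bf r}=({\bf x},h)$, the term with $j$
round trips is a superposition of products
$\prod_{i=1}^{2j+1}|{\bf r}+{\bf d}_i|^{-1}$, with total absolute weight at
most $A\tau^{2j}$.  Here ${\bf d}_i$ joins a point of the device to a point of
the probe when ${\bf r}=0$, and we let $L$ be a bound on $|{\bf d}_i|$.  The
only prior information that we need is a length $\ell\ge L+2\tau$.

Feynman's formula\cite{feynman} writes each product as an average of
$(\sum\alpha_i|{\bf r}+{\bf d}_i|^2)^{-j-1/2}$ over $\alpha_i\ge0$ with
$\sum\alpha_i=1$, the probability density being proportional to
$\prod\alpha_i^{-1/2}$.  Put $\bar{\bf d}=\sum\alpha_i{\bf d}_i$ and
$\sigma^2=\sum\alpha_i|{\bf d}_i-\bar{\bf d}|^2$.  Then
\[
   \sum\alpha_i|{\bf r}+{\bf d}_i|^2=|{\bf x}+\bar{\bf d}_\perp|^2+Z^2,\qquad
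   Z^2=(h+\zeta)(h+\zeta^*),
\]
where $\zeta=\bar d_z+i\sigma$ satisfies $|\zeta|\le L$.  Apart from the phase
$e^{i{\bf q}\cdot\bar{\bf d}_\perp}$, the lateral transform is
$F_0=2\pi e^{-qZ}/q$ for $j=0$, and $F_{j+1}=-F_j'(Z)/[(2j+1)Z]$.  For $j\ge1$
this gives
\begin{equation}
   F_j(Z)=\frac{2\pi\,e^{-qZ}}{(2j-1)Z^{2j-1}}
   \sum_{i=0}^{j-1}\frac{(qZ)^i}{i!}
   \prod_{l=0}^{i-1}\frac{2j-2-2l}{2j-2-l},
\label{Fj}
\end{equation}
in which the last product never exceeds 1.

We note that $Z=h(1+\zeta/h)^{1/2}(1+\zeta^*/h)^{1/2}$ is analytic for all
complex $h$ with $|h|>L$, and that $|Z|\ge|h|-L$.  Since
${\rm Re}(Z/h)>0$, we also have $|Z-h|\le|Z^2-h^2|/|h|\le3L$.  For $|h|>\ell$
we have $|Z|\ge2\tau$, so Eq.\ (\ref{Fj}) yields
$|e^{qh}F_j|\le2\pi e^{3qL+2q\tau}(2\tau)^{2-2j}/|Z|$.  Summing over $j\ge1$,
we find that $f=e^{qh}\hat s_1$ is analytic for $|h|>\ell$, with
\begin{equation}
   |f({\bf q},h)|\le\frac{8\pi}{3}\,\frac{A\tau^2e^{3q\ell}}{|h|-L}.
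\label{far}
\end{equation}
Thus infinite height is an ordinary point of $f$, and $f$ vanishes there.

The small heights used in a scan are covered by assumption (i).  Let
${\rm Re}\,h>0$ and $|h|\le\ell$.  Equation (\ref{model}) gives
$|s_1|\le\|p\|\,\|a_0\|\,\rho/(1-\rho)$.  For $|{\bf x}|\ge6\ell$, each Coulomb
factor has modulus at most $2/|{\bf x}|$, and summing the round trips gives
$|s_1|\le C|{\bf x}|^{-3}$.  Hence $|\hat s_1|\le C$.  The same argument works
on any bounded part of the half plane, so the two analytic pieces of $f$
overlap and agree.  We conclude that $|f|\le Me^{3q\ell}$, with $M$ independent
of ${\bf q}$, throughout the region $\Omega$ formed by ${\rm Re}\,h>0$,
$|h|>\ell$, and the point at infinity.

The map $(\ell+ih)/(\ell-ih)$ sends $\Omega$ to a sector of angle $3\pi/2$.
Taking the $2/3$ power and then mapping the half plane to the disk, we obtain
\begin{equation}
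   u(h)=\frac{\sin(\pi/3-t)}{\sin(\pi/3+t)},\qquad
   t=\frac23\arctan\frac{h}{\ell},
\label{map}
\end{equation}
for which $u(\infty)=0$.  We form $w_n$ from $u_n=u(h_n)$, normalize them as
$W_n=w_n/\sum_mw_m$, and write $e^{-\lambda}=u(h_a)<1$.  Since
$e^{qh}\hat s=S+f$, applying Eq.\ (\ref{interp}) to $f$ gives our main result:
\begin{equation}
   \Big|S({\bf q})-\sum_{n=1}^NW_n\,e^{qh_n}\hat s({\bf q},h_n)\Big|
   \le\frac{Me^{3q\ell}}{1-e^{-2\lambda}}\;e^{-\lambda N}.
\label{main}
\end{equation}
The same weights serve every ${\bf q}$, and every probe and device consistent
with $\ell$.  For $N=1$, the formula is conventional probe compensation.  For
$h_n\gg\ell$, it becomes polynomial extrapolation in $1/h$, a device also used
to extract far-field amplitudes.\cite{newell,novikov}  A similar bound holds
for resonators that violate (i).\cite{resonant}

To convert Eq.\ (\ref{main}) into a bound on the field, suppose that
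$q/|P|\le Ce^{\beta q}$ for some $\beta\ge0$,\cite{zeros} and that each image
has an error of $L^2$ norm at most $\delta$.  We space the $u_n$ evenly over an
interval of length $\Delta=u(h_a)-u(h_b)$.  For any $z>0$, we insert the
estimate of $S$ into Eq.\ (\ref{field}) and keep
$q\le q_c=\lambda N/(z+3\ell+\beta)$.  By (ii), the omitted wave vectors
contribute at most $C(1+q_c)e^{-q_cz}$.  By Eq.\ (\ref{main}), the remaining
perturbation contributes at most $Cq_c^2e^{-q_cz}$.  By Eq.\ (\ref{size}), the
noise contributes at most $Cq_c\,\delta\,(4e/\Delta)^Ne^{(\beta+h_b)q_c}$.  The
reconstructed vector field therefore satisfies, uniformly in ${\bf x}$,
\begin{equation}
   |{\bf E}-{\bf E}_0|\le CN^2\left(e^{-\kappa_1N}+\delta\,e^{\kappa_2N}\right),
\label{noise}
\end{equation}
\[
   \kappa_1=\frac{\lambda z}{z+3\ell+\beta},\qquad
   \kappa_2=\ln\frac{4e}{\Delta}+\frac{\lambda(\beta+h_b)}{z+3\ell+\beta}.
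\]
Choosing $N\approx\ln(1/\delta)/(\kappa_1+\kappa_2)$ gives an error of order
$\delta^\theta\ln^2\delta$, with $\theta=\kappa_1/(\kappa_1+\kappa_2)$.  The
accuracy is thus set by the noise, and neither the back-action nor the
diameter of the center conductor leaves a residual error.

It is natural to ask whether a better method could be exact with a few images.
To see that it cannot, consider a point probe that reports the incident
potential and acquires $-C_p$ times that potential as charge.  We now measure
${\bf r}$ from a point inside the device.  The signal is
$s=\phi_0/(1+C_pG)$, where $G({\bf r})$ is the potential that the device
returns to ${\bf r}$ when a unit charge is placed there.  Let the scanned planes
be $z=z_n$, with $z_a\le z_n\le z_b$.  Define $\vec\xi={\bf r}/r^2$,
$v=\xi_z+i{\bf n}\cdot\vec\xi$, and
\[
   H=\frac{2^N(N!)^2}{(2N)!}\,\langle v^N\rangle,\qquad
   \Psi=\prod_{n=1}^N(\xi_z-z_n\xi^2)=\prod_{n=1}^N\frac{z-z_n}{r^2},
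\]
where the brackets denote an average over ${\bf n}$.  By Laplace's integral,
$H$ is the solid Legendre harmonic of degree $N$ in $\vec\xi$, normalized so
that $H-\xi_z^N$ is divisible by $\xi^2$.  Hence $H-\Psi=\Theta/r^2$, where
$\Theta$ is a polynomial in $\xi_z$ and $\xi_\perp^2$ of degree at most $2N$.
The moduli of its coefficients sum to at most $C^N$.  We compare two devices:
\[
   {\rm I}:\ \ \phi_0=\frac1r,\ \ G=0;\qquad\quad
   {\rm II}:\ \ \phi_0=\frac{1+\eta H}{r},\ \ C_pG=\frac{\eta\,\Theta}{r^2}.
\]
Their signals differ by $\eta\Psi/[r(1+C_pG)]$, which vanishes on all $N$
planes.

It remains to check that device II is admissible.  Each monomial in $\Theta$
can be written as
\[
   \xi_z^i\,\xi_\perp^{2l}=\frac{4^l(l!)^2}{(2l)!}
   \left\langle({\rm Re}\,v)^i({\rm Im}\,v)^{2l}\right\rangle ,
\]
so $G$ is a combination of averages of products $(v^i/r)(v^l/r)^*$.  The
function $v^i/r$ is the exterior potential of a layer on a small sphere of
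radius $\varepsilon$, with total absolute charge at most
$(2i+1)\varepsilon^{-i}$.  Thus $G$ comes from a response kernel on this
sphere, which we can take to be real and symmetric, with $\tau_d\le\eta C^N$.
The additional source charge has the same bound.  For $\eta=K^{-N}$ with a
large fixed $K$, both devices satisfy (i)--(iii) with constants and $\ell$
independent of $N$.  Yet their unperturbed fields differ on the axis by at
least $\eta(2z)^{-N}/z^2$.  Any method using these $N$ images, linear or not,
errs by at least half this amount on one of them.  The exponential form of
Eq.\ (\ref{noise}) is therefore optimal for the class of responses considered,
although we do not claim the best exponent.  A fractional power of $\delta$ is
also unavoidable in general.\cite{holder}

We can also drop the quasistatic approximation, at the cost of a slower rate.
Consider a finite probe and device with time dependence $e^{-i\omega t}$ and
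free-space wave number $k_0>0$.  We fix ${\bf x}$ and replace the charge layers
by layers of electric and magnetic current.  Each element of the Green's tensor
across the gap is $e^{ik_0R}/R$ times a polynomial in $1/R$ and ${\bf R}/R$,
where ${\bf R}={\bf r}+{\bf d}$.  For large enough $\ell$, the argument used for
$Z$ shows that $R-h$ is bounded and analytic in $\Omega$, with
$|R|\ge c(1+|h|)$.  Each crossing thus contributes $e^{ik_0h}$ times an analytic
function of order $1/(1+|h|)$, which is the structure of Wacker's
series.\cite{newell}  It follows that $f_0=e^{-ik_0h}s_0$ is bounded and analytic
in $\Omega$.  After enlarging $\ell$ if necessary, we also have
\[
   e^{-ik_0h}s=f_0+O(e^{-2k_0{\rm Im}\,h})
\]
in the quadrant ${\rm Re}\,h>\ell$, ${\rm Im}\,h>0$.  We assume that no real
$h\ge h_a$ puts the coupled system exactly on an undamped resonance, so that the
analog of the inverse in Eq.\ (\ref{model}) exists.  By continuity and the decay
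at large $h$, the function $e^{-ik_0h}s$ is then bounded and analytic in a thin
strip around this half line.  Let $D$ be the union of the strip and the quadrant.

We now use Eq.\ (\ref{interp}) twice.  Take a point $\tilde h$ with
$\arg\tilde h=\pi/4$ and $Y\le|\tilde h|\le2Y$, and map $D$ onto the disk with
$\tilde h$ sent to zero.  Then $-\ln|u(h_n)|$ is the Green's function of $D$
between $\tilde h$ and $h_n$.  By Harnack's inequality and comparison with the
quadrant, it is at least $cY^{-2}$ for large $Y$.  The data therefore give
$f_0(\tilde h)$ with error $C(e^{-cN/Y^2}+e^{-cY})$, which is $Ce^{-cY}$ for
$Y=N^{1/3}$.  We do this at $J$ points evenly spaced in $1/\tilde h$.  Next we
map $\Omega$ onto the disk with any desired height $h>0$ sent to zero.  Because
infinity is an interior point of $\Omega$, the new nodes have $|u|\le e^{-c}$
and $\Delta\ge c/Y$.  By Eqs.\ (\ref{interp}) and (\ref{size}), the error in
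$f_0(h)$ is at most $C[e^{-cJ}+(CY)^Je^{-cY}]$.  Taking $J$ to be a small
multiple of $Y/\ln Y$, we obtain weights $\tilde W_n$ for which
\begin{equation}
   \Big|s_0({\bf x},h)-\sum_n\tilde W_n\,s({\bf x},h_n)\Big|
   \le C\exp\left(-c\,N^{1/3}/\ln N\right).
\label{full}
\end{equation}
These weights depend on the two bodies only through $\ell$ and the width of the
strip.  Equation (\ref{full}) supplies the reflection-free signal that full-wave
probe compensation\cite{kerns} assumes as its input, from an arbitrarily short
range of heights.

To illustrate what a few images can do, we place the point probe a distance $z$
above a pointlike pad of capacitance $C_d$, held at a fixed potential.  Here
$\phi_0=1/r$ and $G=-C_d/r^2$, so that $s=r^{-1}(1-\tau^2/r^2)^{-1}$ with
$\tau^2=C_pC_d$.  The transform is exactly $\sum_j\tau^{2j}F_j(z)$.  We take
$\tau=z_1/2$, so that the probe raises the peak signal at height $z_1$ by one
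third, and we examine $q=1/z_1$.  Summing Eq.\ (\ref{Fj}), we find that
conventional compensation has fractional errors of 0.30068, 0.13326, and 0.08651
at heights $z_1$, $2z_1$, and $3z_1$.  The weights for polynomial extrapolation
in $1/z$ are $1/2$, $-4$, and $9/2$, and they leave an error of 0.0066.  For
equal and independent noise in the three images, the rms noise at this $q$
increases by a factor of $(1/4+16e^2+81e^4/4)^{1/2}\approx35$ over that of the
lowest image.  In comparison, reaching the same systematic error by raising the
probe requires $z\approx38z_1$, which increases the noise by about $10^{16}$.

These results are theoretical, and we have not tested them on measured or
simulated scans.  The images of Ref.\ \onlinecite{dutta} lack phase, and their
1\% uncertainty would be too large for the three-image correction above.  As
with any analytic continuation,\cite{trefethen} the main cost is dynamic range.
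In particular, $\lambda\approx0.77h_a/\ell$ for $h_a\ll\ell$, so the guaranteed
rate is low for a large device scanned at small heights.  Errors in height and
the finite scan area must be included in $\delta$, as must retardation if the
quasistatic weights are used.  For an electrically long device, such as the
45 mm microstrip of Ref.\ \onlinecite{dutta}, Eq.\ (\ref{full}) is the
applicable result.

In conclusion, we have shown that the height dependence of a near-field image
contains the information needed to remove the probe's effect on an unknown
linear device.  The correction is a weighted sum of ordinary scans and accounts
for every order of multiple reflection.  For a finite quasistatic system, it
yields the unperturbed vector field with an error that falls exponentially with
the number of images, which is the fastest form of convergence that any method
can guarantee.

\begin{references}
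\bibitem{resonant}In deriving Eq.\ (\ref{main}), we used (i) only to control
  $s_1$ on a bounded set of positions.  It is enough that the inverse in
  Eq.\ (\ref{model}) exist at every real position with $h\ge h_a$.  By continuity
  it then exists in a thin strip of complex heights, which replaces the half
  plane in $\Omega$.  Only $u(h)$ and the constants change.
\bibitem{holder}Set every $z_n$ in $\Psi$ equal to $(z_a+z_b)/2$.  On every plane
  in the layer, the two images then differ in $L^2$ norm by at most
  $C(\mu\nu)^N$, where $\mu=1/(2zK)<1$ and $\nu=(z_b-z_a)z/z_a^2$.  The fields at
  height $z$ differ by at least $c\mu^N$.  If the layer is thin enough that
  $\nu<1$, the worst-case error is therefore at least $c\,\delta^{\theta'}$ with
  $\theta'=\ln\mu/\ln(\mu\nu)<1$, however many images are taken.
\end{references}

\end{document}
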